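\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\La}{\bar\Lambda}
\newcommand{\as}{\alpha_s}
\newcommand{\GeV}{\,\mbox{GeV}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Weighted Cut on the Hadronic Recoil Mass in Semileptonic $B$ Decays and Extracting $|V_{ub}|$ from Local Matrix Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut $M_X<M\le M_D$ removes charm from $B\to X\ell\nu$, but makes the rate depend on the unknown distribution functions of the $b$ quark. We show that the cut $M_X/\sqrt{q^2}<M/(M_B-M)$, combined with a quartic event weight, avoids this. It is free of charm and accepts a finite fraction of the events even for $M^2\sim\Lambda m_b$. Nevertheless, at tree level the distribution functions of every twist reduce to finitely many local matrix elements at each order in $\Lambda/m_b$. At leading twist the same can be arranged to all orders in $\as$, so that nonlocal effects start at order $\as\Lambda/m_b$. No radiative decay data are needed. The power corrections are given in closed form through $1/m_b^3$. For physical masses the lowest-order acceptance is about three times that of the charm-free $q^2$ cut, and the rate scales roughly as $m_b^6$ instead of $m_b^{10}$--$m_b^{14}$.
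\end{abstract}

\section{Introduction}

Tests of the KM description of CP violation need a value of $|V_{ub}|$ whose theoretical error can be defended. The total width of $B\to X_u\ell\nu$ would provide one, since the operator product expansion (OPE) expresses it through a few local matrix elements. The difficulty is to keep this property after the much larger $b\to c$ rate has been cut away.

Bigi, Dikeman and Uraltsev \cite{BDU} (see also \cite{BKP,FLW}) showed that a cut $M_X<M$ on the hadronic mass retains most of the signal. They calculated the accepted fraction with an ansatz for the distribution function $F$ of the $b$ quark, now usually called the shape function, and estimated an uncertainty of 10--20\% in $|V_{ub}|$. Such calculations have since become much more refined \cite{frameworks}, and their perturbative ingredients have reached second and third order \cite{loops}. They still require a function as input, because numerically
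\begin{equation}
M^2\sim\Lambda m_b\,,\qquad \lambda\equiv\Lambda/m_b\ll1\,,
\label{count}
\end{equation}
with $\Lambda$ a hadronic scale. In this regime all moments of $F$ matter at order $\lambda^0$, and new functions enter with each power of $\lambda$ \cite{SSF}.

Two remedies are known. (i) One can eliminate $F$ with the photon spectrum of $B\to X_s\gamma$ \cite{relations}. Lee \cite{Lee} extended this to the tree-level terms of order $\lambda$, using flavor $SU(3)$. The functions at order $\lambda^2$ remain, as do nonlocal effects peculiar to the radiative decay. (ii) Bauer, Ligeti and Luke \cite{BLL1} found that the cut $q^2>(M_B-M)^2$ admits a local OPE. It keeps only a fraction $\sim\lambda^{3/2}$ of the events, and weak annihilation \cite{WA} is enhanced accordingly. Combining a lower $q^2$ cut with a cut on $M_X$ \cite{BLL2} recovers events, but brings $F$ back.

Here we construct a charm-free observable with finite acceptance in which the tree-level functions of {\em all} twists reduce to local operators. Several ingredients are borrowed. Polynomial moments at fixed $q^2$ have long been known to be local \cite{CGG}. Polynomials were used in \cite{FLW} to bound the rate with a mass cut. Jin \cite{Jin} removed $F$ with a weight, in a sum rule that extends into the charm region. The new element is a boundary inside the charm-free region along which every twist acquires a polynomial kernel. We first define the observable, then derive its properties, and finally calculate it.

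\section{Charm-Free Semileptonic Widths}

Let $P=p_B-q$ be the hadronic momentum and $P_\pm=E_X\mp|\vec P|$ in the $B$ rest frame. Then
\begin{equation}
M_X^2=P_+P_-\,,\qquad q^2=(M_B-P_+)(M_B-P_-)\,,\qquad 0\le P_+\le P_-\le M_B\,.
\end{equation}
The leptons and the $u$ quark are taken massless. We write $\La=M_B-m_b$ and $\Gamma_0=G_F^2|V_{ub}|^2m_b^5/192\pi^3$.

At lowest order in $\lambda$ and $\as$, $P_+$ is distributed according to $F$, and $z\simeq P_-/m_b$ according to $2z^2(3-2z)$. A cut $z<c(P_+)$ thus accepts the fraction
\begin{equation}
\int d\omega\,F(\omega)\,\big[2c^3(\omega)-c^4(\omega)\big]\,.
\end{equation}
For the mass cut $c=\min(1,M^2/M_B\omega)$. With $M=1.7\GeV$ this has a kink at $\omega=0.55\GeV$, in the middle of the distribution.

We use instead
\begin{equation}
\frac{M_X}{\sqrt{q^2}}<\frac{M}{M_B-M}\,.
\label{cut}
\end{equation}
Since $M_X+\sqrt{q^2}\le M_B$, this implies $M_X<M$, so there is no charm for $M\le M_D$. By the same inequality the region contains all events with $q^2>(M_B-M)^2$. Define
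\begin{equation}
a=\frac{M^2}{M_B-2M}\,,\qquad R=M+a\,,\qquad \tau=\frac{(P_++a)(P_-+a)}{R^2}\,.
\end{equation}
One has $R^2=a(M_B+a)$ and $M_BR^2(\tau-1)=(M_B+a)M_X^2-aq^2$. Hence (\ref{cut}) is the condition $\tau<1$. In the regime (\ref{count}) $a\sim\Lambda$, so events with $P_+\sim\Lambda$ and $P_-\sim m_b$ pass the cut, and the acceptance stays finite.

The cut alone does not remove $F$. The events must also be weighted:
\begin{equation}
I_\kappa[g]=\int d\Gamma(B\to X\ell\nu)\;(P_++a)^\kappa\,g(\tau)\,.
\label{obs}
\end{equation}
Here $g$ is any bounded function supported in $\tau_0\le\tau\le1$, with a fixed $\tau_0>0$. Our main result is that {\em at tree level and through any order $\lambda^N$, $I_4[g]$ is a finite sum of local matrix elements whose dimension exceeds that of $\bar bb$ by at most $2N+1$}. Tree level means that there are no hard or collinear loops. The soft dynamics is not approximated, and graphs with soft light quarks are included.

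\section{The Weighted Recoil Spectrum}

The idea is that the twist expansion runs in powers of $1/P_-$, while $1/(P_-+a)$ is {\em linear} in $P_+$ on a line of fixed $\tau$. Each further order of the expansion therefore only raises the degree of a polynomial. We first make this precise and then evaluate the leading terms.

\subsection{The Methodology}

Set $m_b=1$, let $v$ be the velocity of the $B$, and put
\begin{equation}
p=v-q\,,\qquad k=p_+=P_+-\La\,,\qquad z=p_-=P_--\La\,.
\end{equation}
The spectrum is
\begin{equation}
\frac1{\Gamma_0}\frac{d^2\Gamma}{dk\,dz}=-\frac1\pi\,{\rm Im}\,\big[4(z-k)^2\,T(k+i0,z)\big]\,,\qquad
T\propto(q^\mu q^\nu-q^2g^{\mu\nu})\,h_{\mu\nu}\,.
\label{rate}
\end{equation}
Here $h_{\mu\nu}$ is the forward amplitude of two weak currents, and $T$ is normalized to have the pole $(3-2z)/2k$ for a free quark. The divergence of the weak current is $m_b$ times a scalar current. Up to terms without a discontinuity we thus have
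\begin{equation}
T\propto m_b^2\,h_S-q^2\,h^\mu{}_\mu\,,
\label{ward}
\end{equation}
where $h_S$ is the forward amplitude of the scalar currents.

Consider a tree graph for $h_S$ or $h^\mu{}_\mu$ with any number of soft external gluons and light quarks. If it has a discontinuity at $z\gg\Lambda$, it contains one chain of light propagators with momenta $p+l$, where $l$ stands for a sum of soft momenta. Their denominators are
\begin{equation}
(k+l_+)(z+l_-)-\vec l_\perp^{\;2}\,.
\end{equation}
The twist expansion is the expansion at large $z$ and $m_b$ with $k\sim l$. Each inverse denominator becomes a series starting at $1/z$. Its coefficients are polynomials in $l$ divided by powers of $k+l_+$.

A quark propagator is then $O(z^0)$. In background Feynman gauge an unbroken run of gluon propagators has more propagators than vertices linear in momentum, so it is $O(1/z)$. The only other hard lines are $b$ quarks of momentum $q+l$, which occur when the $u$ quark at a weak vertex is soft. Their denominator is $-z(m_b-k+l_+)+O(m_b\Lambda)$, and their numerator is linear in $z$ and $m_b$. They are therefore $O(z^0m_b^0)$, with expansion coefficients polynomial in $k$ and $l$.

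It follows that $h_S$ and $h^\mu{}_\mu$ contain only non-positive integer powers of $z$ and $m_b$. With $q^2=(m_b-k)(m_b-z)$, Eqs.~(\ref{rate}) and (\ref{ward}) give
\begin{equation}
\frac1{\Gamma_0}\frac{d^2\Gamma}{dk\,dz}=\sum_{n\ge0}z^{3-n}\,S_n(k)\,.
\label{twist}
\end{equation}
The first orders of this expansion are known explicitly \cite{SSF}. At leading twist $S_0=-4F$ and $S_1=6F$.

Graph by graph, $S_n$ is the discontinuity of a rational function of $k$ with poles at $k=-l_+$. Its $j$-th moment is the residue at infinity, which is a polynomial in the soft momenta, i.e.\ a local operator. Let the dimension of this operator exceed that of $\bar bb$ by $d$. When $m_b$ is restored, each term of (\ref{twist}) carries a factor $m_b^{-3-e}$ with $e\ge0$. Dimensional analysis gives $d=n+j-1+e$, so
\begin{equation}
\int dk\,k^jS_n(k)=\mbox{sum of local matrix elements with } d\ge n+j-1\,.
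\label{mom}
\end{equation}
We make the usual duality assumption that these moments exist, with $S_n$ falling faster than any power for $k\gg\Lambda$. Nothing else about the $S_n$ will be used.

Now introduce
\begin{equation}
A=a+\La\,,\qquad \beta=\frac{m_b}{A}\sim\frac1\lambda\,,\qquad y=\frac{\tau R^2-A^2}{m_bA}\sim1\,.
\end{equation}
A line of fixed $\tau$ is given by $k+z+\beta kz=y$. Hence
\begin{equation}
z=\frac{y-k}{1+\beta k}\,,\qquad dz\big|_k=\frac{dy}{1+\beta k}\,,\qquad P_++a=A\,(1+\beta k)\,.
\end{equation}
All lines with $\tau_0\le\tau\le1$ lie in the physical region for $0\le P_+\le\sqrt{\tau_0}\,R-a$. The upper end is of order $\Lambda/\sqrt\lambda$, so the tails of the $S_n$ beyond it are smaller than any power of $\lambda$. Moreover $z\gg\Lambda$ along the whole of each line, so (\ref{twist}) applies. We obtain
\begin{equation}
I_\kappa[g]=\Gamma_0A^\kappa\sum_{n\ge0}\int dk\,S_n(k)K_n(k)\,,\qquad
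K_n=(1+\beta k)^{n+\kappa-4}\int dy\,g\,(y-k)^{3-n}\,.
\label{kernel}
\end{equation}

For $\kappa=4$ the variable $\beta k$, which is of order one and cannot be expanded in, appears only in the polynomial $(1+\beta k)^n$. The remaining factor is a polynomial for $n\le3$ and a series in $k/y\sim\lambda$ otherwise. Thus only the moments (\ref{mom}) enter.

The coefficient of $k^j$ in $K_n$ has degree at most $\min(n,j)$ in $\beta$, and $\min(n,j)\le(d+1)/2$ by (\ref{mom}). An operator with a given $d$ therefore occurs in finitely many terms, and its contribution is at most of order
\begin{equation}
\lambda^{\,d-\lfloor(d+1)/2\rfloor}=\lambda^{\lfloor d/2\rfloor}\,.
\label{order}
\end{equation}
This proves the statement of Sect.~2.

Weak annihilation is located at $P\sim\Lambda$, i.e.\ at $\tau\sim\lambda$, and does not contribute. One may also drop the lower limit and take $g=\theta(1-\tau)$. The terms with $n\le3$ converge at small $y$. Those with $n\ge4$ are of order $\lambda^{n-1}\int_\lambda dy\,y^{3-n}$, which is $\lambda^3$ up to a logarithm, like the soft region itself. This simpler observable is thus local through order $\lambda^2$.

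A variant is worth noting. For $\kappa=3$ only $K_0$ has a pole, at $k=-A$, and since $y+A\propto\tau$ its residue vanishes if
\begin{equation}
\int d\tau\,\tau^3g(\tau)=0\,.
\end{equation}
The degree in $\beta$ is then at most $d/2$, and (\ref{order}) is replaced by $\lambda^{\lceil d/2\rceil}$. Operators with $d=1$ vanish by the equation of motion. Through order $\lambda$ we therefore need only the free-quark term and the moment $\int dk\,kS_2=2\mu_G^2+\ldots$, which follows from Eq.~(\ref{poles}) below. This gives $I_3=\Gamma_0A^3\int dy\,g\,(6y^2-4y^3+2\beta\mu_G^2y)$, or in hadronic variables
\begin{equation}
I_3[g]=\frac{G_F^2|V_{ub}|^2}{192\pi^3}\,a^3(M_B+a)^5\int d\tau\,g(\tau)
\left[6\tau^2+2\tau\,\frac{\mu_G^2-6A^2}{R^2}+O(\lambda^2,\as)\right].
\label{I3}
\end{equation}
The leading term of this charm-free sum rule contains no nonperturbative parameter, not even $m_b$. However, $g$ must change sign, and for actual masses the $A^2$ term is not small. We therefore concentrate on $I_4$.

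How much freedom is there in the construction? Take $\lambda\to0$ with $\omega=P_+$ measured in units of $\Lambda$. Consider any continuous boundary $z<c(\omega)$ and any nonzero weight $w(\omega)\,g(z/c(\omega))$ with $g\ge0$. Phase space and the condition $M_X<M$ require
\begin{equation}
1/c(\omega)\ge\max(1,\omega/a)\,.
\label{allowed}
\end{equation}
The kernel of $S_n$ is a positive constant times $w\,c^{4-n}$. If only moments are to enter, for otherwise arbitrary $S_n$, all these kernels must be polynomials.

The cases $n=0,1$ show that $Z=wc^4$ is a polynomial and that $1/c$ is rational. Since $Z/c^n$ is a polynomial for every $n$, $1/c$ has no poles and is itself a polynomial. By (\ref{allowed}) it is not constant. Hence $w=Z/c^4$ has degree at least four, and {\em no unweighted cut will do}. If the degree is exactly four, $1/c$ is linear, and (\ref{allowed}) gives $1/c\ge1+\omega/a$. Equality is the limiting form of (\ref{cut}). Within this class our weight thus has the slowest possible growth, and our cut is the loosest one compatible with it.

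We turn to radiative corrections. As in the relations with $B\to X_s\gamma$ \cite{relations}, their nonlocal part can be absorbed in the weight. We use the factorization theorem \cite{KS} in the form given in \cite{LST}. It states that, at leading twist and to all orders in $\as$, the spectrum is the convolution in $P_+$ of the on-shell quark spectrum with a function $F(\omega)$ whose moments are local matrix elements. Following \cite{KN} we give the quark the mass $m_\omega=M_B-\omega$ and set $P=p+\omega v$. Other choices differ at subleading twist.

For a weight $w(P_+)\,\theta(1-\tau)$ the kernel of $F$ is, apart from the factor $G_F^2|V_{ub}|^2/192\pi^3$,
\begin{equation}
K(\omega)\,w(\omega)+\sum_{j\ge1}\as^j\,L_j[w](\omega)\,,\qquad
K=\frac{m_\omega Y^3\,(2m_\omega X-Y)}{X^4}\,.
\label{K}
\end{equation}
Here $X=\omega+a$, $Y=R^2-X^2$, and $L_j[w]$ is the weighted integral of the $j$-loop quark spectrum. The function $K$ is positive for $0\le\omega<M$. Put $w=\sum_n\as^nw_n$ with $w_0=X^4$, and define recursively
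\begin{equation}
H_n=\sum_{j=1}^nL_j[w_{n-j}]\,,\qquad \eta_n=\frac{H_n(\La)}{Y^3(\La)}\,,\qquad
w_n=-\frac{H_n-\eta_nY^3}{K}\,.
\label{rec}
\end{equation}
The kernel (\ref{K}) then equals
\begin{equation}
Y^3\Big[m_\omega(2m_\omega X-Y)+\sum_{n\ge1}\as^n\eta_n\Big]
\label{poly}
\end{equation}
for all $0\le\omega<M$. This is a polynomial at every order, and the cut has not been changed.

The corrections $w_n$ are well behaved. Near $\omega=M$ the accepted region has linear size $M-\omega$, so on dimensional grounds $H_n$ vanishes as $(M-\omega)^3$ times logarithms. Thus $w_n$ has only integrable logarithms there. For $\omega\sim\Lambda$ the tree kernel grows linearly, while the radiative tail falls as $1/P_+$ up to logarithms. This produces a term in $H_n$ enhanced by $M/\Lambda$, as in the Wilsonian running of $\La$. It is independent of $\omega$ and is removed by the subtraction in (\ref{rec}), which leaves $w_n/w_0$ of order one up to logarithms. Apart from the soft region discussed above, a surviving nonlocal term therefore needs both a power of $\as$ and a subleading twist.

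The outcome of this subsection is as follows.
\begin{itemize}
\item At tree level $I_4[g]$ is local at every order in $\lambda$.
\item At leading twist the weight (\ref{rec}) preserves locality at every order in $\as$.
\item Nonlocal terms of order $\as\lambda$, up to logarithms, are not removed.
\end{itemize}

\subsection{Analysis of the Weighted $b\to u$ Width}

By (\ref{order}), orders $\lambda^0$ and $\lambda^1$ require $T$ through $d=3$. The amplitude is known to this accuracy \cite{GK}; we derive it in a form suited to (\ref{kernel}). Write
\[
\pi=iD-v\,,\quad Q=p+\pi\,,\quad G=1/Q^2\,,\quad {\cal F}_{\mu\nu}=[\pi_\mu,\pi_\nu]\,,\quad
\Sigma=\tfrac12\gamma^{\mu\nu}{\cal F}_{\mu\nu}\,,
\]
where $\gamma^{\mu\nu}$ and $\gamma^{\alpha\mu\nu}$ denote antisymmetrized products. Let $\av{O}=\langle B|\bar bOb|B\rangle/2M_B$, $\Pi_{\mu\nu}=g_{\mu\nu}-v_\mu v_\nu$, $r=\rho_D^3+\rho_{LS}^3$ and $\epsilon=(\mu_\pi^2-\mu_G^2+r)/2$. Through $d=3$ the standard matrix elements are
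\begin{gather}
\av1=1-\epsilon\,,\quad \av{\pi_\mu}=\epsilon v_\mu\,,\quad
\av{\pi_\mu\pi_\nu}=-\tfrac13\mu_\pi^2\Pi_{\mu\nu}\,,\quad
\av{\pi_\mu\pi_\alpha\pi_\nu}=\tfrac13\rho_D^3v_\alpha\Pi_{\mu\nu}\,,\nonumber\\
\av{\gamma^{\mu\nu}{\cal F}_{\mu\alpha}}=\tfrac13(2\mu_G^2-r)\Pi^\nu_\alpha-r\,v^\nu v_\alpha\,,\qquad
\av{\gamma^{\alpha\mu\nu}{\cal F}_{\mu\nu}}=2\mu_G^2v^\alpha\,,\label{me}\\
\av{\gamma^{\mu\nu}\pi_\alpha\pi_\rho\pi_\sigma}=\tfrac16\rho_{LS}^3v_\rho
(\Pi^\mu_\alpha\Pi^\nu_\sigma-\Pi^\mu_\sigma\Pi^\nu_\alpha)\,,\quad
\av{\gamma^{\alpha\mu\nu}\{\pi_\rho,{\cal F}_{\mu\nu}\}}=-\tfrac43\rho_{LS}^3\Pi^\alpha_\rho\,.\nonumber
\end{gather}
We also abbreviate
\[
\Delta=p^2=kz\,,\quad E=\tfrac12(z+k)\,,\quad \vec p^{\,2}=E^2-\Delta\,,\quad
U=\frac1{\Delta^2}+\frac{4\vec p^{\,2}}{3\Delta^3}\,.
\]

The $u$ quark propagator is
\begin{equation}
\frac1{\slashed Q}=\frac12\Big\{\slashed Q,\frac1{Q^2+\Sigma}\Big\}
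=\frac{\gamma^\nu}2\Big(\{Q_\nu,G\}-\frac{[\pi^\mu,{\cal F}_{\mu\nu}]}{\Delta^2}\Big)
-\frac{\gamma^{\alpha\mu\nu}}4\{Q_\alpha,G{\cal F}_{\mu\nu}G\}+\ldots
\end{equation}
Call the expectation values of the two terms $T_V$ and $T_A$. Contraction with $\gamma^\rho\cdots\gamma_\rho$ multiplies them by $-2$ and $+2$, so (\ref{ward}) becomes
\begin{equation}
T=(1+2q^2)\,T_V+(1-2q^2)\,T_A\,.
\label{TVA}
\end{equation}
$T_A$ follows directly from (\ref{me}). For $T_V$ we use the Dirac equation, which gives $2\av{\gamma^\nu O}=\av{\{iD^\nu,O\}+\gamma^{\mu\nu}[\pi_\mu,O]}$ and $(iD)^2b=(1-\Sigma)b$. Together with $2q\cdot Q=(iD)^2-Q^2-q^2$, and dropping polynomials, this yields
\begin{equation}
2T_V=(1-q^2)\av G+\tfrac12\av{\{\Sigma,G\}}-\tfrac12\av{[\pi^\nu,[\pi_\nu,G]]}
+\tfrac12\av{\gamma^{\mu\nu}\{Q_\nu,[\pi_\mu,G]\}}+\frac{2\rho_D^3}{\Delta^2}\,.
\end{equation}
Expanding in $\pi$ we find
\begin{gather*}
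\av G=\frac{1-\epsilon}\Delta-\frac{2\epsilon E}{\Delta^2}+\mu_\pi^2U+\frac{8\rho_D^3E\vec p^{\,2}}{3\Delta^4}\,,\\
\tfrac12\av{\{\Sigma,G\}}=\frac{\mu_G^2-r}\Delta\,,\qquad
\tfrac12\av{[\pi^\nu,[\pi_\nu,G]]}=\frac{2\rho_D^3E}{\Delta^2}\,,\\
\tfrac12\av{\gamma^{\mu\nu}\{Q_\nu,[\pi_\mu,G]\}}=\frac{2(2\mu_G^2-r)\vec p^{\,2}+6rE^2}{3\Delta^2}-2\rho_{LS}^3EU\,.
\end{gather*}
Since $1-q^2=2E-\Delta$, the result is
\begin{align}
T_V&=\frac E\Delta+(\mu_\pi^2-r)EU+(\mu_\pi^2-\mu_G^2)\frac{\Delta-10E^2}{6\Delta^2}
-r\,\frac{\Delta+2E^2}{6\Delta^2}
+\rho_D^3\Big(\frac1{\Delta^2}+\frac{8E^2\vec p^{\,2}}{3\Delta^4}\Big),\nonumber\\
T_A&=-\mu_G^2\frac E{\Delta^2}+\rho_{LS}^3U\,.
\end{align}
Only the poles at $k=0$ are needed:
\begin{align}
4(z-k)^2T_V\to{}&\frac{2z^2}k+\frac23(\mu_\pi^2-r)\Big(\frac{z^2}{k^3}-\frac1k\Big)
+\frac{\mu_\pi^2-\mu_G^2}3\Big(\frac{2z}k-\frac{5z^2}{k^2}\Big)\nonumber\\
&-\frac r3\Big(\frac{z^2}{k^2}+\frac{2z}k\Big)
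+\frac23\rho_D^3\Big(\frac{z^2}{k^4}-\frac{2z}{k^3}+\frac5{k^2}-\frac8{zk}\Big),\label{poles}\\
4(z-k)^2T_A\to{}&-2\mu_G^2\Big(\frac z{k^2}-\frac1k\Big)+\frac43\rho_{LS}^3\Big(\frac z{k^3}-\frac1{k^2}\Big).\nonumber
\end{align}
As a check, integrating at fixed $s=q^2$ gives
\begin{equation}
\begin{split}
\frac1{\Gamma_0}\frac{d\Gamma}{ds}={}&(2-\mu_\pi^2)(1-s)^2(1+2s)+(\mu_G^2-\rho_{LS}^3)(1-15s^2+10s^3)\\
&+\rho_D^3\Big(\frac{37+24s+33s^2+10s^3}3-\frac{16}{1-s}\Big)\,.
\end{split}
\end{equation}
This agrees with Eq.~(5) of Ref.~\cite{LT}. There the pole at $s=1$ is a plus distribution, accompanied by $-8(\rho_D^3+f_u)\,\delta(1-s)$, where $f_u$ is the weak annihilation matrix element.

We now take $g=\theta(1-\tau)$. From here on $y$ denotes its value at $\tau=1$:
\begin{equation}
y=\frac{(M-\La)(M+\La+2a)}{m_b\,(a+\La)}\,.
\end{equation}
According to (\ref{kernel}) we insert (\ref{poles}) in (\ref{TVA}), replace
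\begin{equation}
z^i\to\frac{(y-k)^{i+1}(1+\beta k)^{3-i}}{i+1}\quad(i=0,\ldots,3)\,,\qquad \frac1z\to\ln y\,,
\end{equation}
and take the residue at $k=0$. This fixes the result up to a term independent of $y$.

That term follows from the limit $y\to0$ at fixed $\beta$. The weight then becomes constant, and the cut coincides with $1-s<y$. The terms with $d=3$ must therefore tend to $-16\rho_D^3\ln y-8(\rho_D^3+f_u)$. Restoring $m_b$ and defining $f_u(\mu)=f_u-2\rho_D^3\ln(m_b/\mu)$, we arrive at
\begin{equation}
I_4=\Gamma_0A^4\left[C_0+\frac{C_\pi\mu_\pi^2+C_G\mu_G^2}{m_b^2}
+\frac{C_D\rho_D^3+C_{LS}\rho_{LS}^3-8f_u(\mu)}{m_b^3}+O(\lambda^2,\as)\right],
\label{final}
\end{equation}
where
\begin{align}
C_0&=2y^3-y^4\,,\nonumber\\
C_\pi&=6y^2-4y^3-\tfrac56y^4-\beta\big(2y^2+\tfrac{19}9y^3\big)\,,\nonumber\\
C_G&=-4y-2y^2+4y^3+\tfrac56y^4+\beta\big(2y^2+\tfrac13y^3\big)\,,\nonumber\\
C_D&=-8-16\ln\frac{ym_b}\mu+\tfrac{32}3y+8y^2+\tfrac43y^3-\tfrac16y^4\label{coef}\\
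&\qquad+\beta\big(40y-\tfrac{10}3y^2-\tfrac79y^3\big)-2\beta^2y^2\,,\nonumber\\
C_{LS}&=4y^2+\tfrac43y^3-\tfrac16y^4+\beta\big(\tfrac{20}3y-\tfrac23y^2-\tfrac79y^3\big)-\tfrac23\beta^2y^2\,.\nonumber
\end{align}
The powers of $\beta$ agree with (\ref{order}). At order $\as^0$ these few terms contain the entire effect of the leading and first subleading shape functions. Tree graphs with a hard gluon add local four-quark operators with coefficients of order $\as$.

The one-loop correction to $C_0$ is the convergent integral
\begin{equation}
\int_0^ydx\,\gamma(x)+\int dk\,dz\,\gamma_R(k,z)\Big[(1+\beta k)^4\,\theta(y-k-z-\beta kz)-\theta(y-k-z)\Big].
\label{oneloop}
\end{equation}
Here $\gamma$ is the $O(\as)$ spectrum in $x=k+z$, and $\gamma_R$ is the $O(\as)$ double differential spectrum at $k>0$. Both are in units of $\Gamma_0$ and are given in \cite{DFN}. The $O(\as)$ corrections to $C_\pi$ and $C_G$ can be obtained from \cite{CGN}.

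For orientation we evaluate (\ref{coef}) with $M_B=5.28\GeV$, $\mu=1\GeV$ and the mass $m_b=4.82\GeV$ used in \cite{BDU}. The sensitivity to $m_b$ is measured by the exponent
\begin{equation}
n_b=\frac{d\ln(\Gamma_0A^4C_0)}{d\ln m_b}=1+\frac6y-\frac{2\beta}{2-y}\,.
\end{equation}
For the $q^2$ cut with the same $M$, the free-quark acceptance is $2y_q^3-y_q^4$ with $y_q=1-(M_B-M)^2/m_b^2$. The comparison reads:
\begin{center}
\begin{tabular}{c|ccc|cc|cc}
 & & & & \multicolumn{2}{c|}{weighted cut} & \multicolumn{2}{c}{$q^2$ cut}\\
$M$ [GeV] & $a$ [GeV] & $y$ & $\beta$ & acceptance & $n_b$ & acceptance & $n_b$\\ \hline
1.50 & 0.99 & 0.587 & 3.33 & 0.29 & 6.5 & 0.09 & 13.8\\
1.70 & 1.54 & 0.674 & 2.41 & 0.41 & 6.3 & 0.14 & 11.7\\
1.86 & 2.22 & 0.733 & 1.80 & 0.50 & 6.3 & 0.18 & 10.4
\end{tabular}
\end{center}
The relative effect of weak annihilation is inversely proportional to the acceptance, so it drops by a factor of about three. The combined cut $q^2>8\GeV^2$, $M_X<1.7\GeV$ of \cite{BLL2} has a similar free-quark acceptance, $0.38$. Its kernel, however, has a kink at $P_+=0.83\GeV$, about one standard deviation above the center of $F$. Ours is a single polynomial up to $P_+=1.7\GeV$, where it has a triple zero.

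For $M=1.7\GeV$, with all quantities in units of GeV, Eq.~(\ref{final}) becomes
\begin{equation}
\frac{I_4}{\Gamma_0A^4}=0.406\,\big(1-0.26\,\mu_\pi^2+0.02\,\mu_G^2+0.88\,\rho_D^3+0.22\,\rho_{LS}^3-0.18\,f_u(\mu)+\ldots\big)\,.
\end{equation}
Take errors of $0.015$, $0.05$, $0.02$ and $0.1$ for $m_b$, $\mu_\pi^2$, $\rho_D^3$ and $\rho_{LS}^3$, which are typical of recent $b\to c$ fits \cite{FG}. Added in quadrature they give $1.8\%$ in $|V_{ub}|$. This is the parametric error only.

The kinetic and Darwin terms are each of order 10--15\%; by (\ref{order}) both are $O(\lambda)$. The leading-twist kernel (\ref{poly}) gives an indication of the next orders. At tree level it is proportional to
\begin{equation}
1-1.30\,k-0.57\,k^2+1.16\,k^3-0.11\,k^4-0.17\,k^5+\ldots\,,
\end{equation}
with $k=\omega-\La$, and its remaining four coefficients are below $0.01$ in magnitude. Without the weight one would have $1-3.3\,k+4.5\,k^2-3.5\,k^3+1.6\,k^4+\ldots$ The weight thus suppresses the fourth moment, the first one omitted in (\ref{final}), by more than a factor of ten.

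Two practical remarks remain. First, for $M=1.7\GeV$ the weights lie between $0.35$ and $6.9$ times their value at $P_+=\La$. They are moderate for actual masses, although in the formal limit $\lambda\to0$ rare events with a hard gluon would dominate the variance. Second, at fixed $P_\pm$ the rate is a quadratic polynomial in the lepton energy, whose upper limit $(M_B-P_+)/2$ exceeds $1.7\GeV$ throughout our region. A cut such as $E_\ell>1\GeV$ can therefore be corrected for without hadronic input.

\section{Summary and Outlook}

A charm-free sample containing a finite fraction of the $b\to u$ decays can be described without a model of Fermi motion and without the photon spectrum. The mass cut of \cite{BDU} is replaced by the cut (\ref{cut}), and each event is weighted by $(P_++a)^4$. At tree level the distribution functions of all twists then enter only through their moments, finitely many at each order in $\Lambda/m_b$. At leading twist this extends to all orders in $\as$. For such samples the cancellation had previously reached the first subleading order, and only with the help of $B\to X_s\gamma$.

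The result has limits. It assumes quark-hadron duality at the scale $M$, as does the $q^2$ cut. Nonlocal terms of order $\as\Lambda/m_b$ remain, as they do in \cite{Lee}. We have not evaluated the perturbative integrals (\ref{rec}) and (\ref{oneloop}), nor the complete coefficients of the operators with $d=4,5$. We therefore quote no total error for $|V_{ub}|$. Both steps are well defined: the first is an integration of known spectra \cite{loops,DFN,CGN}, and the second is a calculation in the local OPE.

The measurement needs only $M_X$ and $q^2$, which tagged analyses already reconstruct. The extracted $|V_{ub}|$ must be independent of $M$ and of the function $g$. Varying them will test the convergence of the expansion and the duality assumption on the same data.

\end{document}
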